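\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\P}{\mathcal P}
\renewcommand{\H}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{Entropy decay for idealized Hamiltonian Monte Carlo: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Monmarch\'e's theorem on the geometric decay of a modified entropy for idealized Hamiltonian Monte Carlo with partial or full velocity refreshment. The refreshment is handled by the non-negativity of one relative entropy, and the Hamiltonian step by one Taylor identity for the logarithmic gradient of the density. The whole range of parameters is covered, with a slightly better rate. The accompanying Wasserstein-to-entropy regularization theorem also receives a short, independent proof.
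\end{abstract}

\section{Introduction}

\subsection{Overview}

Consider a target law $\pi\propto e^{-U}$ on $\R^d$, write $\Nc$ for the standard Gaussian law on $\R^d$, and set $\mu=\pi\otimes\Nc$. Denote by $\Phi_s(x,v)=(x_s,v_s)$ the flow of
\[
\dot x_s=v_s\,,\qquad \dot v_s=-\na U(x_s)\,.
\]
Given $t>0$ and $\eta\in[0,1)$, put $\sigma=\sqrt{1-\eta^2}$ and
\[
\D f(x,v)=\E f(x,\eta v+\sigma G)\,,\quad G\sim\Nc\,,\qquad\qquad \H f=f\circ\Phi_t\,.
\]
Both operators preserve $\mu$. The idealized Hamiltonian Monte Carlo (HMC) chain has transition $\P=\D\H$: the velocity is refreshed, then the flow is run for a time $t$.

The main theorem of Monmarch\'e \cite{M} states that $\P$ contracts the modified entropy which Villani \cite{Villani} used for the kinetic Langevin diffusion. It requires only a log-Sobolev inequality and a bounded Hessian. The argument was carried over to unadjusted chains in \cite{CDMS}. More recently, accelerated entropic rates have been obtained under convexity assumptions for the Langevin diffusion \cite{Lu}, randomized HMC \cite{MW,MSWW} and a splitting scheme \cite{BR}. Those works use other functionals and concern other dynamics, so the proof to compare with remains that of \cite{M}.

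Our purpose is to simplify that proof. The functional is the same, and so is the principle of bounding its dissipation from below by the Fisher information. The computation of this dissipation is replaced by two observations.
\begin{itemize}
\item \emph{The refreshment needs no semigroup.} In \cite{M}, the entropy is differentiated along an Ornstein--Uhlenbeck interpolation, a commutation relation is applied, and the result is integrated back in time. This yields powers of $1/\eta$, so that $\eta=0$ is reached through an auxiliary parameter. We use instead the conditional mean of the Gaussian noise. It gives the velocity gradient of the refreshed density, and it bounds the entropy loss because a relative entropy is non-negative. This works in the same way for all $\eta\in[0,1)$.
\item \emph{The flow needs no matrix expansion.} In \cite{M}, the Jacobian matrix of $\Phi_t$ is expanded to second order, its four blocks are estimated, and so is its inverse. We follow a single vector $(p_s,q_s)$, the logarithmic gradient of the density along a trajectory. The identity
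\[
\frac{\dd}{\dd s}\big[(1-t+s)p_s+q_s\big]=(1-t+s)\na^2U(x_s)q_s
\]
then gives directly the combination $p_t+q_t$ which enters the functional.
\end{itemize}
The ingredients are classical. The Gaussian inequality in the first point is a form of the reverse log-Sobolev inequality (see \cite{Chafai} and \cite[Chapter 5]{BGL}), and writing a logarithmic gradient as a conditional mean goes back to Stam and Blachman \cite{Blachman}.

The results are stated in Section~\ref{sec:results}, the estimates on the flow are in Section~\ref{sec:flow}, and the proofs are in Section~\ref{sec:proofs}. \emph{The complete proof of the main result, Theorem~\ref{thm:main}, consists of Lemma~\ref{lem:score} and Section~\ref{sec:proofmain}.} Lemma~\ref{lem:twopoint} and Section~\ref{sec:proofreg} serve only for Theorem~\ref{thm:reg}, the regularization result of \cite{M}. No result of \cite{M} is used.

\subsubsection*{Notations}

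We write $|\cdot|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. The Jacobian matrix of a map $T$ is $JT=(\partial_jT_i)_{i,j}$, and $\mathcal W_2$ is the quadratic Wasserstein distance.

\subsection{Entropy, Fisher information and log-Sobolev inequality}

For a law $\nu=h\mu$, set
\[
\Ent(\nu|\mu)=\int h\ln h\,\dd\mu\,,\qquad \I(\nu|\mu)=\int\frac{|\na h|^2}{h}\,\dd\mu\,.
\]
Derivatives are taken in the sense of distributions. Thus, for $\partial=\na$ or $\partial=\na_x+\na_v$, the integral $\int|\partial h|^2/h\,\dd\mu$ means $\int|w|^2\dd\nu$ if $\partial h=hw$ with $w\in L^2(\nu)$, and $+\infty$ otherwise. All these quantities are infinite if $\nu\not\ll\mu$.

We say that $\pi$ satisfies LSI($C_{LS}$) if $\Ent(\cdot|\pi)\le C_{LS}\,\I(\cdot|\pi)$. In that case, Gross' Gaussian inequality and tensorization \cite[Chapter 5]{BGL} give
\begin{equation}\label{eq:LSI}
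\Ent(\cdot|\mu)\le\max(C_{LS},1)\,\I(\cdot|\mu)\,.
\end{equation}

\subsection{Standing assumption and normalization}

\begin{assumption}\label{A1}
The potential $U$ is $\mathcal C^2$, $|\na^2U|\le1$ on $\R^d$, and $0<t\le1/4$.
\end{assumption}

This is the normalization under which the theorems of \cite{M} are stated. A bound $|\na^2U|\le L$ is reduced to it by the change of variable $x\mapsto\sqrt L\,x$, which turns $t$ into $t\sqrt L$ and $C_{LS}$ into $LC_{LS}$. We write $\gamma=(1-\eta)/t$, so that $\gamma t\le\sigma^2\le2\gamma t$.

\section{Main results}\label{sec:results}

\subsection{Decay of the modified entropy}

For $a>0$ and $\nu=h\mu$, let
\[
\Lc(\nu)=\Ent(\nu|\mu)+a\int\frac{|\na_xh+\na_vh|^2}{h}\,\dd\mu\,.
\]
The constants of \cite[Theorem 1]{M} are
\[
m_1=2t-\tfrac{21}{10}t^2\,,\qquad m_2=1+\eta\big(-1+2t+\tfrac{13}5t^2\big)\,,
\]
\[
m_3=1-\eta^2\big(1+2t+\tfrac{31}{10}t^2\big)+\frac{1-\eta^2}{2a}\,,
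\]
together with
\[
\lambda=\frac{m_1+m_3\eta^{-2}}2-\sqrt{m_2^2\eta^{-2}+\Big(\frac{m_1-m_3\eta^{-2}}2\Big)^2}
\]
if $\eta>0$, and $\lambda=m_1-2a/(2a+1)$ if $\eta=0$. In both cases, $\lambda$ is the largest number such that
\begin{equation}\label{eq:lambda}
m_1\alpha^2-2m_2\alpha\beta+m_3\beta^2\ \ge\ \lambda\,(\alpha^2+\eta^2\beta^2)\qquad\text{for all }\alpha,\beta\in\R\,.
\end{equation}
Indeed, for $\eta>0$ it is the least eigenvalue of the left-hand side as a quadratic form in $(\alpha,\eta\beta)$, and for $\eta=0$ one minimizes over $\beta$. Since $m_1>0$, we have $\lambda>0$ if and only if $m_1m_3>m_2^2$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{A1} hold and let $\pi$ satisfy LSI($C_{LS}$). If $m_1m_3>m_2^2$, then for every law $\nu$ on $\R^{2d}$,
\begin{equation}\label{eq:main}
\Lc(\nu\P)\le\Big(1+\frac{\rho}{\max(C_{LS},1)/a+2}\Big)^{-1}\Lc(\nu)
\end{equation}
with $\rho=e^{-2t}\lambda$, and therefore also with $\rho=(1-3t)\lambda$.

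If $a\le\gamma/[14+8(\gamma+3)^2]$, then $\lambda\ge t$. In that case \eqref{eq:main} holds with $\rho=t/2$, and therefore also with $\rho=3t/8$.
\end{theorem}

The proof is in Section~\ref{sec:proofmain}. We make two comments.
\begin{itemize}
\item The values $(1-3t)\lambda$ and $3t/8$ are those of \cite[Theorem 1]{M}, which is thus recovered in full. The better factor $e^{-2t}$ is useful for the second value: at $t=1/4$, one has $(1-3t)\lambda\le(1-3t)m_1<3t/8$, so the first value alone would not give it.
\item The proof produces the simpler coefficients $2t-2t^2$, $1-\eta+2\eta t$ and $1-\eta^2(1+t)^2+\sigma^2/(2a)$, see \eqref{eq:form}. They can be used in place of $m_1,m_2,m_3$ in \eqref{eq:lambda}. We weaken them only to match \cite{M}.
\end{itemize}

\subsection{Regularization}

\begin{assumption}\label{A2}
For some $L_H\ge0$ and all $x,x'\in\R^d$, $\|\na^2U(x)-\na^2U(x')\|_F\le L_H|x-x'|$.
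\end{assumption}

\begin{theorem}\label{thm:reg}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and set $\Q=\D\H\D$. For every law $\nu$ on $\R^{2d}$,
\[
\Ent(\nu\Q|\mu)\le\Big(\frac4{t^2(1-\eta^2)}+L_H^2t^4\Big)\mathcal W_2^2(\nu,\mu)\,.
\]
If $\eta>0$, then for all $n\ge1$, with $s=t\min(n,\lfloor1/(4t)\rfloor)$,
\[
\Ent(\nu\Q^n|\mu)\le\Big[\frac s\gamma\Big(\frac4{\eta s^2}+\frac{4\gamma}{\eta s}+2\Big)^2+4L_H^2st^3\Big]\mathcal W_2^2(\nu,\mu)\,.
\]
\end{theorem}

This is proven in Section~\ref{sec:proofreg}.
\begin{itemize}
\item The statement contains \cite[Theorem 2]{M}, where the two constants are
\[
\frac{13}{2t^2(1-\eta^2)}+5L_H^2t^4\qquad\text{and}\qquad\frac s\gamma\Big(\frac{12}{\eta s^2}+\frac{6\gamma}{\eta s}+4\Big)^2+132e^{4s/3}L_H^2s^2\,.
\]
Since $st^3\le s^2t^2$, it also gives the extra factor $t^2$ on the last term which is suggested in \cite{M}.
\item The one-step change of Gaussian variables is due to Bou-Rabee and Eberle \cite{BE}; see also \cite{BMW}. Closing the gap between two chains along a deterministic path is the method of \cite{GW,M}; see also \cite{BCS}. We add up the costs with the chain rule for the entropy, following the shifted composition idea of Altschuler and Chewi \cite{AC}, which was applied to HMC with partial refreshment in \cite{ZAC}. This removes the $2dn\times2dn$ Jacobian matrix estimated in \cite{M}.
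\end{itemize}

\section{Two estimates on the Hamiltonian flow}\label{sec:flow}

The first lemma is all that Theorem~\ref{thm:main} requires.

\begin{lemma}\label{lem:score}
Let $t\le1$, let $(K_s)_{s\in[0,t]}$ be a continuous family of matrices with $|K_s|\le1$, and let
\begin{equation}\label{eq:ode}
\dot p_s=K_sq_s\,,\qquad\dot q_s=-p_s\,.
\end{equation}
Then $|(p_t,q_t)|\le e^t|(p_0,q_0)|$, and
\[
p_t+q_t=(1-t)p_0+q_0+r\qquad\text{with}\qquad|r|\le t|q_0|+\tfrac12t^2|p_0|\,.
\]
\end{lemma}

\begin{proof}
Since $|(\dot p_s,\dot q_s)|\le|(p_s,q_s)|$, Gr\"onwall's lemma gives $|(p_s,q_s)-(p_0,q_0)|\le(e^s-1)|(p_0,q_0)|$. This implies the first claim, and also $|q_s|\le e^s|q_0|+(e^s-1)|p_0|$. The derivative of $(1-t+s)p_s+q_s$ is $(1-t+s)K_sq_s$, so
\[
|r|\le\int_0^t(1-t+s)\big(e^s|q_0|+(e^s-1)|p_0|\big)\dd s=t|q_0|+\tfrac12t^2|p_0|\,.\qedhere
\]
\end{proof}

The second lemma is used only for Theorem~\ref{thm:reg}.

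\begin{lemma}\label{lem:twopoint}
Let Assumptions~\ref{A1} and~\ref{A2} hold. Fix $x,\xi_0,\xi_1\in\R^d$ and $M\ge\max(|\xi_0|,|\xi_1|)$, and set $\Delta=(\xi_1-\xi_0)/t$. There is a $\mathcal C^1$ diffeomorphism $T$ of $\R^d$ such that, for all $v$, the trajectories $(x_s,v_s)=\Phi_s(x+\xi_0,v)$ and $(\tilde x_s,\tilde v_s)=\Phi_s(x,T(v))$ satisfy $x_t-\tilde x_t=\xi_1$, and
\[
\sup_{s\in[0,t]}|v_s-\tilde v_s-\Delta|\le tM\,,\qquad|JT-I|\le\tfrac12\,,\qquad\|JT-I\|_F\le L_Ht^2M\,.
\]
\end{lemma}

\begin{proof}
We use three times that a finite $S$ with $S\le b+t^2S/2$, $b\ge0$, satisfies $S\le\kappa b$, where $\kappa=32/31$. Suprema are over $s\in[0,t]$.

Along any trajectory, the derivative $A_s$ of $x_s$ with respect to the initial velocity solves
\begin{equation}\label{eq:A}
A_s=sI-\int_0^s(s-r)\na^2U(x_r)A_r\,\dd r\,.
\end{equation}
Hence $\sup|A_s|\le\kappa t$, $|A_t-tI|\le t/31$ and $|A_t^{-1}|\le31/(30t)$. For any initial position, $v\mapsto x_t/t$ is therefore the identity plus a contraction, and is a $\mathcal C^1$ diffeomorphism. So the equation $x_t-\tilde x_t=\xi_1$ defines a diffeomorphism $T$. With $\tilde A$ associated to $\tilde x$, we have $JT-I=\tilde A_t^{-1}(A_t-\tilde A_t)$, whose norm is at most $1/15$.

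Let $y_s=x_s-\tilde x_s$ and $N=\sup|y_s|$. As $|\ddot y_s|\le N$ and $\Delta$ is the average of $\dot y$ on $[0,t]$, we have $|\dot y_s-\Delta|\le tN/2$. Integrating gives $N\le M+t^2N/2$. Thus $N\le\kappa M$, and the first bound follows.

Finally, by \eqref{eq:A}, $S=\sup\|A_s-\tilde A_s\|_F$ satisfies $S\le\frac12t^2(S+L_HN\kappa t)$. Thus $S\le\frac12\kappa^3L_HMt^3$, and the last bound follows from $\frac{31}{60}\kappa^3\le1$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Decay of the modified entropy}\label{sec:proofmain}

\subsubsection{The refreshment step}

If $v$ and $G$ are independent with law $\Nc$, the pair $(v,\eta v+\sigma G)$ is exchangeable. So if $\nu=h\mu$, the density of $\nu\D$ is $g=\D h$.

\begin{lemma}\label{lem:refresh}
If $\Lc(\nu)<\infty$, there are $p,u:\R^{2d}\to\R^d$ such that $\na g=g\,(p,\eta u)$ and
\begin{equation}\label{eq:refresh}
\Lc(\nu)\ \ge\ \Ent(\nu\D|\mu)+\int\Big(a|p+u|^2+\frac{\sigma^2}2|u|^2\Big)g\,\dd\mu\,.
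\end{equation}
\end{lemma}

\begin{proof}
Write $\na_xh+\na_vh=hw$. Define $u$ and $p$ by
\[
\sigma\,gu=\E\big[G\,h(x,\eta v+\sigma G)\big]\,,\qquad g\,(p+u)=\D(hw)\,,
\]
with $p=u=0$ where $g=0$ (the right-hand sides vanish there).

For almost every $(x,v)$ with $g(x,v)>0$, the function $k(y)=h(x,\eta v+\sigma y)/g(x,v)$ is a probability density with respect to $\Nc$, with mean $m=\sigma u(x,v)$. Comparing it to the Gaussian law with the same mean,
\[
0\le\Ent\big(k\Nc\,|\,\Nc(m,I)\big)=\int k\ln k\,\dd\Nc-\frac{|m|^2}2\,.
\]
Multiplied by $g$, this is the first of the following inequalities. The second is Cauchy--Schwarz:
\[
\D(h\ln h)\ge g\ln g+\frac{\sigma^2}2g|u|^2\,,\qquad\D(h|w|^2)\ge g|p+u|^2\,.
\]
Integrating them against the invariant measure $\mu$ gives \eqref{eq:refresh}.

It remains to identify $\na g$. If $h$ is smooth and compactly supported, Gaussian integration by parts gives $gu=\D\na_vh$, and hence
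\[
\na_vg=\eta\D\na_vh=\eta\,gu\,,\qquad\na_xg=\D\na_xh=gp\,.
\]
These identities extend to our $h$ by linearity and continuity. Indeed, the linear maps $h\mapsto g,\,gu,\,gp$ are bounded into $L^1(\mu)$ for the norm $\int\big((1+|v|)|h|+|\na_xh+\na_vh|\big)\dd\mu$. (For $gu$, note that $G-\sigma(\eta v+\sigma G)$ is Gaussian and independent of $\eta v+\sigma G$ when $v\sim\Nc$.) Our $h$ has finite norm because $h|v|\le h\ln h+e^{|v|}$, and cutting off and mollifying approximates it in this norm.
\end{proof}

\subsubsection{The Hamiltonian step and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\Lc(\nu)<\infty$. Take $g,p,u$ from Lemma~\ref{lem:refresh}; by \eqref{eq:refresh}, $p$ and $u$ are in $L^2(g\mu)$.

Since $\Phi_t$ is a $\mathcal C^1$ diffeomorphism preserving $\mu$, the law $\nu\P$ has density $g_t=g\circ\Phi_t^{-1}$, and $\Ent(\nu\P|\mu)=\Ent(\nu\D|\mu)$. By the chain rule, for almost every $z=(x,v)$,
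\[
\na g_t(\Phi_t(z))=g(z)\,(p_t,q_t)\,,\qquad\text{where}\quad\binom{p_s}{q_s}=J\Phi_s(z)^{-T}\binom{p(z)}{\eta u(z)}\,.
\]
Now $\partial_sJ\Phi_s=\left(\begin{smallmatrix}0&I\\-K_s&0\end{smallmatrix}\right)J\Phi_s$ with $K_s=\na^2U(x_s)$, so $(p_s,q_s)$ solves \eqref{eq:ode}. Changing variables by $\Phi_t$,
\[
\Lc(\nu\P)=\Ent(\nu\D|\mu)+a\int|p_t+q_t|^2g\,\dd\mu\,,\qquad\I(\nu\P|\mu)=\int|(p_t,q_t)|^2g\,\dd\mu\,,
\]
and both are finite by Lemma~\ref{lem:score}. Subtracting from \eqref{eq:refresh},
\begin{equation}\label{eq:Gamma}
\Lc(\nu)-\Lc(\nu\P)\ge a\int\Gamma\,g\,\dd\mu\,,\qquad\Gamma=|p+u|^2+\frac{\sigma^2}{2a}|u|^2-|p_t+q_t|^2\,.
\end{equation}

We bound $\Gamma$ pointwise. Set $\alpha=|p|$, $\beta=|u|$ and $b=(1-t)p+\eta u$. By Lemma~\ref{lem:score}, $p_t+q_t=b+r$ with $|r|\le\frac12t^2\alpha+\eta t\beta$. Expanding the squares,
\begin{align*}
|p+u|^2-|b|^2&\ge(2t-t^2)\alpha^2-2(1-\eta+\eta t)\alpha\beta+(1-\eta^2)\beta^2\,,\\
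|b+r|^2-|b|^2&\le|r|\,\big(2(1-t)\alpha+2\eta\beta+|r|\big)\\
&\le t^2(1-\tfrac t2)^2\alpha^2+\eta t(2-t+t^2)\alpha\beta+\eta^2(2t+t^2)\beta^2\\
&\le t^2\alpha^2+2\eta t\,\alpha\beta+\eta^2(2t+t^2)\beta^2\,.
\end{align*}
Therefore
\begin{equation}\label{eq:form}
\Gamma\ge(2t-2t^2)\alpha^2-2(1-\eta+2\eta t)\alpha\beta+\Big(1-\eta^2(1+t)^2+\frac{\sigma^2}{2a}\Big)\beta^2\,.
\end{equation}
Term by term, this is at least $m_1\alpha^2-2m_2\alpha\beta+m_3\beta^2$. So, by \eqref{eq:lambda} and Lemma~\ref{lem:score},
\[
\Gamma\ge\lambda|(p,\eta u)|^2\ge e^{-2t}\lambda\,|(p_t,q_t)|^2\,.
\]
With $\rho=e^{-2t}\lambda$, inequality \eqref{eq:Gamma} becomes
\[
\Lc(\nu)-\Lc(\nu\P)\ge a\rho\,\I(\nu\P|\mu)\,.
\]
On the other hand, $\Lc(\nu\P)\le(\max(C_{LS},1)+2a)\,\I(\nu\P|\mu)$ by \eqref{eq:LSI}. These two inequalities give \eqref{eq:main}. The value $(1-3t)\lambda$ is allowed because $e^{-2t}\ge1-2t$.

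Finally, suppose that $a\le\gamma/[14+8(\gamma+3)^2]$. Since $t\le1/4$ and $\sigma^2\ge\gamma t$,
\[
m_1\ge\tfrac54t\,,\qquad0\le m_2\le(\gamma+3)t\,,\qquad m_3\ge\Big(\frac\gamma{2a}-3\Big)t\ge\big(4+4(\gamma+3)^2\big)t\,.
\]
As $2(\gamma+3)|\alpha\beta|\le\frac14\alpha^2+4(\gamma+3)^2\beta^2$, the left-hand side of \eqref{eq:lambda} is at least $t(\alpha^2+\beta^2)$. Hence $\lambda\ge t$ and $e^{-2t}\lambda\ge t/2$.
\end{proof}

\subsection{From the Wasserstein distance to the entropy}\label{sec:proofreg}

We first compute the cost of changing the offset between two chains during one transition.

\begin{proposition}\label{prop:step}
Let Assumptions~\ref{A1} and~\ref{A2} hold. Let $z\in\R^{2d}$ and $y_i=(\xi_i,\zeta_i)\in\R^{2d}$ for $i=0,1$, and take $M,\Delta$ as in Lemma~\ref{lem:twopoint}. If $Z'\sim\delta_{z+y_0}\Q$, then
\[
\Ent\big(\Law(Z'-y_1)\,|\,\delta_z\Q\big)\le\frac{(|\eta\zeta_0-\Delta|+tM)^2+(|\eta\Delta-\zeta_1|+tM)^2}{2\sigma^2}+L_H^2t^4M^2\,.
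\]
\end{proposition}

\begin{proof}
Write $z=(x,v)$, and let $G,G'$ be the noises of the two refreshments which produce $Z'$. Apply Lemma~\ref{lem:twopoint} with the initial velocity $V=\eta(v+\zeta_0)+\sigma G$, so that $Z'=(x_t,\eta v_t+\sigma G')$. Set
\[
W=G+\frac{\eta\zeta_0-(V-T(V))}\sigma\,,\qquad W'=G'+\frac{\eta(v_t-\tilde v_t)-\zeta_1}\sigma\,.
\]
Then $\eta v+\sigma W=T(V)$. Hence the transition from $z$ with noises $(W,W')$ ends at $(\tilde x_t,\eta\tilde v_t+\sigma W')=Z'-y_1$. Moreover, $G\mapsto W$ is a diffeomorphism and $W'-G'$ is a function of $G$. By data processing and the chain rule for the entropy, the quantity to bound is at most
\[
\Ent\big(\Law(W,W')\,|\,\Nc\otimes\Nc\big)=\Ent(\Law(W)|\Nc)+\tfrac12\E|W'-G'|^2\,.
\]
The map $G\mapsto W-G$ is bounded, with Jacobian matrix $B=JT(V)-I$. A change of variables, then a Gaussian integration by parts, give
\begin{align*}
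\Ent(\Law(W)|\Nc)&=\E\big[\tfrac12|W|^2-\tfrac12|G|^2-\ln\det(I+B)\big]\\
&=\E\big[\tfrac12|W-G|^2+\operatorname{tr}B-\ln\det(I+B)\big]\,.
\end{align*}
Since $|B|\le1/2$ and $|\operatorname{tr}B^j|\le|B|^{j-2}\|B\|_F^2$ for $j\ge2$, the series of the logarithm gives $\operatorname{tr}B-\ln\det(I+B)\le\|B\|_F^2$. Lemma~\ref{lem:twopoint} bounds $\|B\|_F$, $|V-T(V)-\Delta|$ and $|v_t-\tilde v_t-\Delta|$, which concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The relative entropy is jointly convex and $\mu\Q=\mu$. Integrating over a coupling of $\nu$ and $\mu$, it therefore suffices to show that
\[
\Ent(\delta_{z'}\Q^n|\delta_z\Q^n)\le c\,\varepsilon^2\,,\qquad\varepsilon=|z'-z|\,,
\]
for all $z=(x,v)$ and $z'=(x',v')$, where $c$ is the announced constant.

For the first bound, use Proposition~\ref{prop:step} with $y_0=z'-z$, $y_1=0$ and $M=\varepsilon$. Each of the two quantities squared in the numerator is at most $(1+1/t+t)\varepsilon\le2\varepsilon/t$, which gives the result.

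For the second bound, by data processing we may assume that $s=nt\le1/4$. Consider the cubic path
\[
\varphi(\theta s)=(1-\theta)^2(1+2\theta)(x'-x)+s\theta(1-\theta)^2\eta(v'-v)\,,\qquad\theta\in[0,1]\,.
\]
It satisfies $|\varphi|\le2\varepsilon$, $|\varphi'|\le2\varepsilon/s$ and $|\varphi''|\le8\varepsilon/s^2$ on $[0,s]$. Set $y_k=(\xi_k,\zeta_k)=(\varphi(kt),\varphi'(kt)/\eta)$, so that $y_0=z'-z$ and $y_n=0$.

Let $(Z'_k)$ be the chain with transition $\Q$ started at $z'$. Then $(Z'_k-y_k)_{k\le n}$ is a Markov chain which starts at $z$ and ends at $Z'_n$. Compare its path law with that of the chain with transition $\Q$ started at $z$. By data processing and the chain rule, $\Ent(\delta_{z'}\Q^n|\delta_z\Q^n)$ is at most the sum over $0\le k<n$ of the bounds of Proposition~\ref{prop:step} for the pairs $(y_k,y_{k+1})$, with $M=2\varepsilon$.

Now $\Delta_k=(\xi_{k+1}-\xi_k)/t$ is the average of $\varphi'$ on $[kt,(k+1)t]$. Using $\sigma^2\le2\gamma t$,
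\[
|\eta\zeta_k-\Delta_k|\le\frac{4t\varepsilon}{s^2}\,,\qquad
|\eta\Delta_k-\zeta_{k+1}|\le\frac{|\Delta_k-\eta\zeta_{k+1}|+\sigma^2|\Delta_k|}\eta\le t\varepsilon\Big(\frac4{\eta s^2}+\frac{4\gamma}{\eta s}\Big)\,.
\]
Since $\sigma^2\ge\gamma t$, each of the $n=s/t$ terms is at most
\[
\Big[\frac t\gamma\Big(\frac4{\eta s^2}+\frac{4\gamma}{\eta s}+2\Big)^2+4L_H^2t^4\Big]\varepsilon^2\,,
\]
and summing them finishes the proof.
\end{proof}

\end{document}
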